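\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\di}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\real}{\mathbb{R}}
\newcommand{\inte}{\mathbb{Z}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\toep}{\mathsf{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\setlist[enumerate, 1]{leftmargin = *, align = left}

\title{Obstructions to convergence of the Bradlow expansion for vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
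\maketitle

\begin{abstract}
    An abelian vortex of flux $q$ on a closed surface of area $A$ can be expanded in powers of $\eps = 1 - 4\pi q/A$, a parameter that runs from $0$ at the Bradlow bound to $1$ at infinite area.
    Numerical work of Gonz\'alez-Arroyo and Ramos on tori suggested that this series converges for every area.
    I show that in general it does not.
    On any closed surface, I prove that the radius of convergence for a random configuration of $q \gg 1$ vortices is asymptotic to $\mu/4\pi q$, where $\mu$ is the first eigenvalue of the Laplacian at unit area.
    I then treat a single vortex on a rectangular torus of aspect ratio $T$.
    Here the radius is comparable to $T^{-1/2}$, and as $T \to \infty$ the complex singularities accumulate at every point of the physical interval.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The Bradlow expansion is a power series for the solutions of the abelian vortex equations, whose leading term is a state of the lowest Landau level.
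Let $\Sigma$ be a closed oriented Riemannian surface of area one, and multiply its metric by a constant $A$.
A vortex with zero divisor $D$ of degree $q \ge 1$ is determined up to gauge by the function $u = \log |\phi|^2$, where $\phi$ is the Higgs field.
This function satisfies
\begin{equation}
    \label{eq:taubes}
    \Delta u = A(e^u - 1) + 4\pi \delta_D,
\end{equation}
with $\Delta = \mathrm{div}\,\mathrm{grad}$ taken in the metric of area one.
Let $K = |s|^2$, where $s$ is a holomorphic section with divisor $D$ of a line bundle of constant curvature, normalised so that $\int K = 1$.
Then $\Delta \log K = 4\pi(\delta_D - q)$, and the substitution
\[
    \eps = 1 - \frac{4\pi q}{A}, \qquad \lambda = A - 4\pi q = \frac{4\pi q \eps}{1-\eps}, \qquad |\phi|^2 = \eps K e^w
\]
turns Equation~\eqref{eq:taubes} into
\begin{equation}
    \label{eq:meanfield}
    \Delta w = \lambda (K e^w - 1).
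\end{equation}
Computing all vortices from a single series would rest on three statements:
\begin{enumerate}[widest={\textbf{(Convergence)}}]
    \item[\textbf{(Existence)}] For each $0 < \eps < 1$, Equation~\eqref{eq:meanfield} has a unique real solution $w(\eps)$.
    \item[\textbf{(Expansion)}] For small $\eps$, this solution is the sum of a series $\sum_{n \ge 1} \eps^n w^{(n)}$ whose coefficients are determined recursively by $K$.
    \item[\textbf{(Convergence)}] The series converges for every $0 < \eps < 1$.
\end{enumerate}
The statement \textbf{(Existence)} is due to Noguchi~\cite{noguchi}, Bradlow~\cite{bradlow} and Garc\'ia-Prada~\cite{garciaprada}.
The series in \textbf{(Expansion)} was introduced on flat tori, for arbitrary flux and arbitrary positions of the zeros, by Gonz\'alez-Arroyo--Ramos~\cite{gar1}.
They computed 51 orders in representative cases and proposed \textbf{(Convergence)} on the strength of the results.
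As far as I know, it has not previously been proved or disproved.

The series has since been used to compute the metric on the vortex moduli space, and to extrapolate it to the plane~\cite{gar2}.
It is the abelian counterpart of the expansion of self-dual fields on a twisted 4-torus about 't~Hooft's solutions of constant curvature, found by Garc\'ia P\'erez--Gonz\'alez-Arroyo--Pena~\cite{ggp}.

The limit $\eps \to 0$ has also been studied for its own sake.
Baptista--Manton~\cite{baptista} argued that on the sphere the moduli space metric approaches a multiple of the Fubini--Study metric, and Garc\'ia Lara--Speight~\cite{speight} proved this.
Manton--Rom\~ao~\cite{romao} studied the same limit in higher genus.

Let $R = R(\Sigma, D)$ be the radius of convergence of the series in the uniform norm.
Let $\mu$ be the first non-zero eigenvalue of $-\Delta$, fix a real unit eigenfunction $e_1$ for it, and let $R_1 \ge R$ be the radius of convergence of the scalar series $\sum \eps^n \int w^{(n)} e_1$.
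The first result shows that \textbf{(Convergence)} fails on every surface, for most configurations of large flux, and that the failure is visible in one Fourier coefficient.
\begin{restatable}{theorem}{LargeFlux}
    \label{thm:large}
    Let $\calL \to \Sigma$ be a holomorphic line bundle of degree one.
    Let $D$ be the divisor of a section of $\calL^{\otimes q}$, chosen at random for the Fubini--Study measure on $\mathbb{P}H^0(\calL^{\otimes q})$.
    As $q \to \infty$, both $4\pi q R$ and $4\pi q R_1$ converge in probability to $\mu$.
\end{restatable}
Thus the series typically stops converging once the area exceeds the Bradlow bound by about $\mu$, however large the flux.
On a flat torus every line bundle of degree $q$ is a translate of $\calL^{\otimes q}$, so the theorem covers all linear systems.
Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}, by computing a contour integral in $\lambda$ and estimating it with Toeplitz operators for high powers of $\calL$.

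Large flux is not needed for divergence.
Sections~\ref{sec:wall}--\ref{sec:unit} prove the following statement about a single vortex.
\begin{restatable}{theorem}{UnitFlux}
    \label{thm:unit}
    Let $\Sigma$ be the rectangular torus of aspect ratio $T \ge 1$, and let $D$ be one point.
    There are absolute constants $c, C > 0$ such that
    \[
        c\, T^{-1/2} \le R \le C\, T^{-1/2}.
    \]
    Moreover, for each $0 < \delta < 1$ there is an $M$ with the following property.
    If $M T^{-1/2} \le \eps_0 \le 1 - \delta$, then $\eps \mapsto w(\eps)$ has no holomorphic extension, with values in $C^0(\Sigma)$, to the disc $|\eps - \eps_0| < 4T^{-1/2}$.
\end{restatable}
Pulling back by a $q$-fold covering does not change $R$.
For every flux $q \ge 1$ there are therefore flat tori and divisors with $R$ arbitrarily small.
On a flat torus, asking only for convergence in the sense of distributions does not enlarge the radius (Lemma~\ref{lem:distributions}).

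These theorems disprove \textbf{(Convergence)} as a general statement.
They do not decide it for any prescribed small example; in particular, the case of one vortex on the square torus remains open.

\section{Analytic preliminaries}
\label{sec:preliminaries}

Let $0 = \nu_0 < \nu_1 = \mu \le \nu_2 \le \cdots$ be the eigenvalues of $-\Delta$, with a real orthonormal basis of eigenfunctions $e_0 = 1, e_1, e_2, \ldots$.
Write $\wh{f}(j) = \int f e_j$, and give the Sobolev space $H^s$ the norm $\|f\|_s^2 = \sum (1+\nu_j)^s |\wh{f}(j)|^2$.
We use the standard facts that on a surface $H^{5/4} \subset C^0$ is a Banach algebra, and that multiplication $H^{5/4} \times H^{-3/4} \to H^{-3/4}$ is bounded.

For $\lambda \notin \{-\nu_1, -\nu_2, \ldots\}$ define an operator $\mathcal{M}_\lambda$ by
\[
    \mathcal{M}_\lambda e_0 = e_0, \qquad \mathcal{M}_\lambda e_j = \frac{\lambda}{\lambda + \nu_j} e_j \quad (j \ge 1).
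\]
It is a holomorphic family of bounded operators $H^{-3/4} \to H^{5/4}$, equal to $\lambda(\lambda - \Delta)^{-1}$ when $\lambda \ne 0$.
For such $\lambda \ne 0$, Equation~\eqref{eq:meanfield} is equivalent to
\begin{equation}
    \label{eq:fixed}
    w + \mathcal{M}_\lambda (K e^w - 1 - w) = 0.
\end{equation}

\begin{lemma}
    \label{lem:local}
    The solution $w(\eps)$ extends to a holomorphic $H^{5/4}$-valued function near $\eps = 0$, with $w(0) = 0$.
    Any holomorphic $C^0$-valued function on a disc in $\comp \setminus \{1\}$ that equals $w(\eps)$ on a real interval takes values in smooth solutions of Equation~\eqref{eq:meanfield}.
    Finally, $R \le 1$, and the series sums to $w(\eps)$ for $0 < \eps < R$.
\end{lemma}
\begin{proof}
    Equation~\eqref{eq:fixed} holds at $(\lambda, w) = (0,0)$.
    Its linearisation there is $f \mapsto f + \int (K-1) f$, which is invertible because $\int (K-1) = 0$.
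    The implicit function theorem gives a holomorphic family of solutions.
    It is real for real $\lambda$, so it equals $w(\eps)$ for small $\eps > 0$ by \textbf{(Existence)}.

    The identity $(1-\eps)\Delta w = 4\pi q \eps (Ke^w - 1)$, read in distributions, persists under analytic continuation.
    For $\eps \ne 1$ its continuous solutions are smooth by elliptic regularity, and for $0 < \eps < 1$ its only real solution is $w(\eps)$.
    At $\eps = 1$ it would give $Ke^w = 1$, which is impossible since $K$ has a zero.
\end{proof}

\begin{lemma}
    \label{lem:distributions}
    Let $\Sigma$ be a flat torus.
    If $\sum \eps_1^n w^{(n)}$ converges in the sense of distributions, then $R \ge |\eps_1|$.
\end{lemma}
\begin{proof}
    Write $f^k$ for the Fourier coefficient of $f$ at a vector $k$ of the dual lattice.
    The function $K$ is the product of a theta function, its conjugate and a Gaussian, so it extends to an entire function on $\comp^2$.
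    Hence it lies in the Banach algebra with norm $\sum |f^k| e^{|k|}$.
    The implicit function theorem in that algebra gives $|(w^{(n)})^k| \le C^n e^{-|k|}$.

    A convergent sequence of distributions is bounded in some $H^{-m}$, so also $|(w^{(n)})^k| \le C |\eps_1|^{-n} (1+|k|)^m$.
    Use the second bound for $|k| \le C'n$ and the first for $|k| > C'n$, with $C'$ large.
    Summing over $k$ gives $\sup |w^{(n)}| \le C'' n^{m+2} |\eps_1|^{-n}$.
\end{proof}

\section{Vortices of large flux}
\label{sec:large}

The operator $\mathcal{M}_\lambda$ has a pole at $\lambda = -\mu$.
When $K$ is weakly close to 1, this pole forces a singularity of $w$ unless $\wh{K}(1)$ is exceptionally small.
Let $\mu'$ be the smallest eigenvalue larger than $\mu$, and put $\eta = \|K-1\|_{-3/4}$.

\begin{proposition}
    \label{prop:residue}
    Let $0 < 3r < \min\{\mu, \mu' - \mu\}$.
    There are constants $\eta_0, C_0 > 0$, depending only on $\Sigma$ and $r$, such that if $\eta \le \eta_0$, $|\wh{K}(1)| > C_0 \eta^2$ and $4\pi q > \mu + 2r$, then
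    \[
        \frac{\mu - r}{4\pi q + \mu - r} \le R \le R_1 \le \frac{\mu + 2r}{4\pi q - \mu - 2r}.
    \]
\end{proposition}
\begin{proof}
    On the connected open set
    \[
        U = \{ \lambda \in \comp : |\lambda| < \mu + 2r,\ |\lambda + \mu| > r/2 \}
    \]
    the operators $\mathcal{M}_\lambda \colon H^{-3/4} \to H^{5/4}$ are uniformly bounded.
    Write Equation~\eqref{eq:fixed} as
    \[
        w = -\mathcal{M}_\lambda \big( (K-1) e^w + (e^w - 1 - w) \big).
    \]
    For a suitable $C$ and all small $\eta$, the right side is a contraction of the ball $\|w\|_{5/4} \le C\eta$, uniformly in $\lambda \in U$.
    The fixed point is holomorphic in $\lambda$ and satisfies
    \begin{equation}
        \label{eq:response}
        \| w + \mathcal{M}_\lambda (K-1) \|_{5/4} \le C' \eta^2.
    \end{equation}
    It is real for real $\lambda$, so it continues the solution of Lemma~\ref{lem:local}.
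    The set $U$ contains the disc $|\lambda| \le \mu - r$, which gives the lower bound on $R$.

    Suppose that the upper bound on $R_1$ fails.
    Since $\eps = \lambda/(4\pi q + \lambda)$, the function $\wh{w}(1)$ then extends holomorphically to $|\lambda| < \mu + 2r$.
    The extension agrees on $U$ with the coefficient of the fixed point.
    Cauchy's theorem and Equation~\eqref{eq:response} yield
    \[
        0 = \frac{1}{2\pi i} \oint_{|\lambda + \mu| = r} \wh{w}(1)\, \di \lambda
          = -\frac{\wh{K}(1)}{2\pi i} \oint_{|\lambda + \mu| = r} \frac{\lambda\, \di \lambda}{\lambda + \mu} + O(\eta^2)
          = \mu \wh{K}(1) + O(\eta^2).
    \]
    This is a contradiction if $C_0$ is large enough.
\end{proof}

Give $\calL$ a Hermitian metric of constant curvature, and let $s_1, \ldots, s_N$ be an orthonormal basis of $H^0(\calL^{\otimes q})$.
Thus $N = q + O(1)$.
Let $B_q = \sum |s_a|^2$ be the Bergman density.
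For a smooth function $f$, let $\toep_f$ be multiplication by $f$ followed by orthogonal projection onto $H^0(\calL^{\otimes q})$, so that $\Tr \toep_f = \int f B_q$.
We need the leading terms of two standard expansions; see Zelditch~\cite{zelditch} for the first and Bordemann--Meinrenken--Schlichenmaier~\cite{bms} for the second.
\begin{theorem}[Bergman and Toeplitz asymptotics]
    \label{thm:bergman}
    As $q \to \infty$, $B_q = q + O(1)$ uniformly on $\Sigma$.
    For each fixed smooth $f$, $\toep_f^2 - \toep_{f^2} = O(q^{-1})$ in operator norm.
\end{theorem}

Let $s$ be uniformly distributed on the unit sphere of $H^0(\calL^{\otimes q})$.
Then $K = |s|^2$ and $\wh{K}(j) = \langle \toep_{e_j} s, s \rangle$.
The next lemma uses the variance computation familiar from the quantum ergodicity of random sections (cf.\ Shiffman--Zelditch~\cite{shiffman}).

\begin{lemma}
    \label{lem:random}
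    As $q \to \infty$, $\expect\, \eta^2 = O(q^{-3/4})$, and $q^{1/2} \wh{K}(1)$ converges in law to a standard normal variable.
\end{lemma}
\begin{proof}
    For a Hermitian operator $\toep$ on $\comp^N$,
    \[
        \expect \langle \toep s, s\rangle^2 = \frac{(\Tr \toep)^2 + \Tr \toep^2}{N(N+1)}.
    \]
    By Parseval's identity and Theorem~\ref{thm:bergman},
    \begin{gather*}
        \sum_{j \ge 1} (\Tr \toep_{e_j})^2 = \int (B_q - N)^2 = O(1), \qquad
        \Tr \toep_{e_j}^2 \le \int e_j^2 B_q \le Cq, \\
        \sum_{j \ge 0} \Tr \toep_{e_j}^2 = \sum_{a,b} \int |s_a|^2 |s_b|^2 = \int B_q^2 \le Cq^2.
    \end{gather*}
    Weyl's law gives $\nu_j \ge cj$.
    Using the bound on individual traces for $j \le q$, and the bound on their sum for $j > q$, we obtain
    \[
        \sum_{j \ge 1} (1+\nu_j)^{-3/4} \Tr \toep_{e_j}^2 \le Cq \cdot q^{1/4} + C q^{-3/4} \cdot q^2.
    \]
    Division by $N(N+1)$ proves the first claim.

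    Let $t_1, \ldots, t_N$ be the eigenvalues of $\toep_{e_1}$.
    They are bounded by $\sup |e_1|$, and Theorem~\ref{thm:bergman} gives $\sum t_a = O(1)$ and $\sum t_a^2 = q + O(1)$.
    The variable $\wh{K}(1)$ has the law of $\sum t_a E_a / \sum E_a$, where the $E_a$ are independent exponential variables of mean one.
    The second claim follows from Lyapunov's central limit theorem for the numerator and the law of large numbers for the denominator.
\end{proof}

\LargeFlux*
\begin{proof}
    By Lemma~\ref{lem:random} and Markov's inequality, the probability that
    \[
        \eta^2 \le q^{-2/3} \qquad \text{and} \qquad |\wh{K}(1)| \ge q^{-7/12}
    \]
    tends to one.
    For fixed $r$ and large $q$, these inequalities imply the hypotheses of Proposition~\ref{prop:residue}.
    Since $r$ may be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Domain walls on a long torus}
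\label{sec:wall}

For the rest of the paper $q = 1$, and the torus is rescaled to have area $4\pi$:
\[
    \Sigma = \real/2L\inte \times \real/2\pi L^{-1} \inte, \qquad L = \sqrt{\pi T}.
\]
The coordinates are $(x,y)$ and the vortex is at the origin.
With $\tau = (1-\eps)^{-1}$, the equations become
\[
    \Delta u = \tau(e^u - 1) + 4\pi \delta_0, \qquad \Delta w = \tau \eps (Ke^w - 1),
\]
where $K$ has mean value one.

Define
\[
    g(x,y) = \sum_{j \in \inte} \log \big| 1 - e^{-L(|x - 2jL| + iy)} \big|^2, \qquad \kappa = e^g.
\]
The identity $\log |2 \sinh(L(x+iy)/2)|^2 = L|x| + \log |1 - e^{-L(|x|+iy)}|^2$ shows that $\Delta g = 4\pi \delta_0 - 2L \delta_{\{x = 0\}}$.
It follows that $K$ is a constant multiple of $\kappa e^{-(L-x)^2/2}$ on the cylinder $0 \le x \le L$.
On this cylinder put
\begin{equation}
    \label{eq:v}
    v = u - g = w + \log \eps - \tfrac12 (L-x)^2 + \text{const}.
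\end{equation}
By uniqueness $w(\eps)$ is even in $x$, so
\begin{equation}
    \label{eq:bvp}
    \Delta v = \tau(\kappa e^v - 1), \qquad v_x|_{x=0} = L, \qquad v_x|_{x = L} = 0.
\end{equation}
For $0 < \eps < 1$ this problem has only one real solution, as one sees by pairing the difference of two solutions with the difference of their equations.

For a function $f = \sum f_n e^{inLy}$ on the short circle and $\sigma \ge 0$, define
\[
    |f|_\sigma = \sum_{n \in \inte} |f_n| e^{\sigma L |n|}.
\]
This norm is submultiplicative.
On the cylinder, $\kappa$ is the product of the factors $1 - 2e^{-L\xi} \cos Ly + e^{-2L\xi}$, where $\xi$ runs over the numbers $x + 2jL$ with $j \ge 0$ and $2jL - x$ with $j \ge 1$.
In particular $\kappa$ is holomorphic in $x$, and for $L \ge \sigma + 1$
\begin{equation}
    \label{eq:kappa}
    |\kappa(x, \cdot) - 1|_\sigma \le C e^{L(\sigma - \re x)}, \qquad 0 \le \re x \le L.
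\end{equation}

We first prove the lower bound in Theorem~\ref{thm:unit}.

\begin{lemma}
    \label{lem:lower}
    There is an absolute constant $c > 0$ such that $R \ge c/L$.
\end{lemma}
\begin{proof}
    Put $\xi = L - x$, and give functions on the cylinder the norm $\|\psi\| = \sum_n \sup |\psi_n|/(1+\xi)$.
    Define
    \[
        Z(\psi) = \int_0^L \big(\kappa e^{\psi - \xi^2/2}\big)_0\, \di \xi, \qquad p(\psi) = \frac{\kappa e^{\psi - \xi^2/2}}{Z(\psi)}.
    \]
    The product formula bounds $\sum_n \sup |\kappa_n|$ by an absolute constant, and $(1+\xi)^j \le j!\, e^{1+\xi}$.
    Expanding $e^\psi$, we see that $\kappa e^{\psi - \xi^2/2}$ is holomorphic and uniformly bounded on the ball $\|\psi\| \le \frac12$, with values in the norm $\sum_n \sup e^{\xi} |f_n|$.
    Since $g$ has mean zero on each short circle, $\kappa_0 \ge 1$, and so $Z(0)$ is bounded below.
    On a smaller ball, independent of $L$, the map $p$ is therefore bounded and Lipschitz, and $|Z(\psi)/Z(0) - 1| \le \frac12$.

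    Let $m = \tau \eps L$.
    The Neumann problem $\Delta \psi' = m(p(\psi) - L^{-1})$ has a unique solution whose zero mode vanishes at $\xi = 0$.
    This solution satisfies
    \[
        |\psi'_0(\xi)| \le |m| \xi \left(1 + \int_0^L |p_0|\, \di \xi\right), \qquad \sup |\psi'_n| \le \frac{|m|}{n^2 L^2} \sup |p_n| \quad (n \ne 0),
    \]
    and differences satisfy the corresponding bounds.
    Hence $\psi \mapsto \psi'$ is a contraction when $|m|$ is less than an absolute constant.
    For its fixed point, $w = \psi - \log(Z(\psi)/Z(0))$ satisfies $Ke^w = Lp(\psi)$ and so solves the vortex equation.
    It is holomorphic in $\eps$ and real for real $\eps$.
\end{proof}

When $\eps L$ is large, the vortex consists of a region where $\phi$ is almost zero, separated by a thin wall from a region where $|\phi|$ is almost one.
The profile of the wall is the classical normal--superconducting interface at critical coupling; see~\cite{chapman}, and~\cite{bolognesi} for its appearance in vortices.
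We need its behaviour in the complex plane.

\begin{lemma}
    \label{lem:wall}
    There is a negative decreasing solution $W \colon \real \to \real$ of $W'' = e^W - 1$ with the following property.
    For some $s_0$, it extends holomorphically to a connected open set containing $\real$ and the two regions
    \[
        \Omega_- = \{ \re s < -s_0 \}, \qquad \Omega_+ = \{ \re s > s_0,\ |\im s| < \tfrac12 \re s \}.
    \]
    On $\Omega_-$ it has period $2\pi i$, and $W, W' = O(e^{\re s})$.
    On $\Omega_+$ we have $W = -1 - \frac12 s^2 + h$, where $|h| \le 1$ and $h, h' = O(e^{-3(\re s)^2/8})$.
\end{lemma}
\begin{proof}
    On $\Omega_+$ we have $|e^{-s^2/2}| \le e^{-3(\re s)^2/8}$.
    For large $s_0$, the equation
    \[
        h(s) = \int_0^\infty \zeta \exp\big( -1 - \tfrac12 (s+\zeta)^2 + h(s+\zeta) \big)\, \di \zeta
    \]
    can therefore be solved by contraction in the unit ball of bounded holomorphic functions.
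    This gives a solution $W$ on $\Omega_+$ that has the stated asymptotics and is real on the real axis.

    The first integral $\frac12 (W')^2 - (e^W - 1 - W)$ tends to zero as $s \to +\infty$, so it vanishes.
    Thus $W' = -\sqrt{2(e^W - 1 - W)}$ on the real axis.
    The right side is analytic and negative for $W < 0$, and has a simple zero at $W = 0$.
    Hence $W$ extends analytically to $\real$, and tends to zero as $s \to -\infty$.
    Near $W = 0$, the derivative $\di s/\di W$ is $1/W$ plus a holomorphic function, so $e^s = -We^{G(W)}$ with $G$ holomorphic.
    Inverting this relation expresses $W$ as a holomorphic function of $e^s$ that vanishes at the origin.
    Increase $s_0$ if necessary.
\end{proof}

\section{Continuation along a complex contour}
\label{sec:contour}

The function $W(\sqrt{\tau}(a-x))$ nearly solves the problem~\eqref{eq:bvp} when
\[
    a = L/\tau = L(1-\eps).
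\]
For complex $\eps$, the position $a$ of the wall is complex.
The aim of this section is to solve the problem on a contour that passes through $a$, in the spirit of complex scaling in spectral theory~\cite{aguilar}.

Fix $0 < \delta < 1$ and $0 < \eps_0 \le 1 - \delta$.
Let $\tau_0$ and $a_0 \ge \delta L$ be the values of $\tau$ and $a$ at $\eps_0$, and set
\[
    b = L - a_0 = \eps_0 L, \qquad \disc = \{ |\eps - \eps_0| < 4\sqrt{\pi}/L \}.
\]
This is the disc of Theorem~\ref{thm:unit}, and $|a - a_0| < 8$ on it.
We shall choose a length $\ell$ large in terms of $\delta$, and put $\sigma = 2\ell + 4$.
After that, $b$ is taken large in terms of $\delta$ and $\ell$; since $L \ge b$, this makes $L$ large too.
The notation $o(1)$ refers to the limit $b \to \infty$, uniformly in $L$, $\eps_0$ and $\eps \in \disc$.

Choose $\chi \in C_c^\infty(-\ell, \ell)$ with $0 \le \chi \le 1$, $|\chi'| \le 4/\ell$, and $\chi = 1$ on $[-\ell/2, \ell/2]$.
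For $0 \le t \le L$ define
\[
    r = a_0 - t, \qquad d = \max\{r, 0\}, \qquad \gamma(t) = t + (a - a_0)\chi(r), \qquad \partial = \frac{1}{\gamma'(t)} \frac{\partial}{\partial t}.
\]
Then $|\gamma' - 1| \le 32/\ell$, and $\gamma(t) = t$ for $|r| \ge \ell$.

Put $s(t) = \sqrt{\tau}(a - \gamma(t))$.
Since $\sqrt{\tau} = \sqrt{\tau_0} + O(L^{-1})$, the difference $s(t) - \sqrt{\tau_0}\, r$ is bounded by a constant depending only on $\delta$.
For large $\ell$ and $b$ there are consequently three cases.
\begin{itemize}
    \item If $r \ge \ell/2$, then $s(t) \in \Omega_+$ and $\re s(t) \ge r/2$.
    \item If $r \le -\ell/2$, then $s(t) \in \Omega_-$ and $\re s(t) \le r/2$.
    \item If $|r| \le \ell/2$, then $\gamma' = 1$ and $s(t) = \sqrt{\tau}\, r = \sqrt{\tau_0}\, r + o(1)$.
\end{itemize}
Thus $V(t) = W(s(t))$ is defined, is holomorphic in $\eps \in \disc$, and satisfies $\partial^2 V = \tau(e^V - 1)$.
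By Lemma~\ref{lem:wall} and the identity $\tau a = L$,
\begin{equation}
    \label{eq:V}
    |e^V| \le Ce^{-cd^2}, \qquad |\partial V(0) - L| \le Ce^{-cL^2}, \qquad |\partial V(L)| \le Ce^{-b/2},
\end{equation}
with $c, C > 0$ depending only on $\delta$.

\begin{lemma}
    \label{lem:linear}
    For $\ell$ and then $b$ sufficiently large, and for every $n \in \inte$, the problem
    \[
        -\partial^2 \psi + (n^2 L^2 + \tau e^V)\psi = f, \qquad \partial \psi(0) = \beta_0, \qquad \partial \psi(L) = \beta_1
    \]
    has a unique solution.
    It depends holomorphically on $\eps \in \disc$, and with $C$ depending only on $\delta$,
    \[
        \sup \frac{|\psi|}{1+d} \le C \left( \int_0^L (1+d)|f|\, \di t + L|\beta_0| + |\beta_1| \right).
    \]
\end{lemma}
\begin{proof}
    Put $P = \gamma' \tau e^V$.
    The weak form of the problem is
    \[
        \mathcal{B}(\psi, \varphi) := \int_0^L \left( \frac{\psi' \overline{\varphi}'}{\gamma'} + (\gamma' n^2 L^2 + P) \psi \overline{\varphi} \right) \di t = \int_0^L \gamma' f \overline{\varphi}\, \di t + \beta_1 \overline{\varphi(L)} - \beta_0 \overline{\varphi(0)}.
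    \]
    Define an equivalent norm on $H^1(0,L)$ by $\mathcal{N}(\psi)^2 = \int_0^L |\psi'|^2 + \int_{a_0}^L |\psi|^2$.
    Since $b \ge 1$, Sobolev's inequality on $[a_0, L]$ and the Cauchy--Schwarz inequality give
    \begin{equation}
        \label{eq:pointwise}
        |\psi(t)| \le C(1+d)^{1/2} \mathcal{N}(\psi)
    \end{equation}
    with an absolute constant.

    For large $\ell$, both $\gamma'$ and $1/\gamma'$ have real part at least $\frac12$.
    For $r \le -\ell/2$ we have $P = \tau_0 + O(\ell^{-1}) + o(1)$, while for $|r| \le \ell/2$ we have $P = \tau_0 e^{W(\sqrt{\tau_0} r)} + o(1)$.
    Hence $\re P \ge \frac12 e^{W(0)}$ for $r \le 0$, and $\re P \ge 0$ for $0 \le r \le \ell/2$.
    On the remaining interval, Equations~\eqref{eq:V} and~\eqref{eq:pointwise} give
    \[
        \int_{r \ge \ell/2} |P| |\psi|^2\, \di t \le C \mathcal{N}(\psi)^2 \int_{\ell/2}^\infty (1+r) e^{-cr^2}\, \di r.
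    \]
    For large $\ell$ it follows that $\re \mathcal{B}(\psi,\psi) \ge \frac14 e^{W(0)} \mathcal{N}(\psi)^2$.
    The Lax--Milgram theorem gives a unique solution, holomorphic in $\eps$ because $\mathcal{B}$ and the right side are.
    For the estimate, take $\varphi = \psi$ and apply Equation~\eqref{eq:pointwise}.
\end{proof}

From now on $\ell$ is fixed, with $\ell \ge 1$, and constants may depend on it.
For functions of $(t,y)$ define
\[
    \|\psi\| = \sum_{n \in \inte} e^{\sigma L |n|} \sup_t \frac{|\psi_n(t)|}{1+d}.
\]

\begin{proposition}
    \label{prop:contour}
    For $b$ sufficiently large there is a holomorphic family $\psi = \psi(\eps)$, $\eps \in \disc$, with $\|\psi\| \le e^{-b/4}$, such that $\tilde{v} = V + \psi$ solves
    \begin{equation}
        \label{eq:contourbvp}
        \partial^2 \tilde{v} + \tilde{v}_{yy} = \tau\big(\kappa(\gamma(t), y) e^{\tilde{v}} - 1\big), \qquad \partial \tilde{v}|_{t=0} = L, \qquad \partial \tilde{v}|_{t = L} = 0.
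    \end{equation}
    For real $\eps \in \disc$, the function $\tilde{v}$ agrees on $|t - a_0| \ge \ell$ with the solution $v$ of the problem~\eqref{eq:bvp}.
\end{proposition}
\begin{proof}
    The equation for $\psi$ is
    \begin{equation}
        \label{eq:psi}
        -\partial^2 \psi - \psi_{yy} + \tau e^V \psi = -\tau e^V \big( (\kappa - 1) e^\psi + (e^\psi - 1 - \psi) \big) =: f(\psi).
    \end{equation}
    The boundary data are $L - \partial V(0)$ and $-\partial V(L)$, which involve only the zero mode.
    Solving the linear problem one mode at a time by Lemma~\ref{lem:linear} defines a map $\psi \mapsto \Psi(\psi)$, and
    \[
        \|\Psi(\psi)\| \le C\left( \int_0^L (1+d) |f(\psi)|_\sigma\, \di t + Le^{-cL^2} + e^{-b/2} \right).
    \]

    Suppose that $\|\psi\| \le \rho \le 1$, so that $|\psi(t, \cdot)|_\sigma \le \rho(1+d)$.
    By Equation~\eqref{eq:V}, the term $e^\psi - 1 - \psi$ contributes at most
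    \[
        C\rho^2 \int_0^L (1+d)^3 e^{1+d} e^{-cd^2}\, \di t \le Cb\rho^2
    \]
    to the integral.
    The term containing $\kappa - 1$ contributes $O(e^{-c'L^2})$ for some $c' > 0$.
    Indeed, for $t \ge a_0/2$ the bound~\eqref{eq:kappa} is at most $Ce^{L(\sigma + 8 - \delta L/2)}$.
    For $t \le a_0/2$ it is $e^{O(L)}$, whereas $|e^V| \le Ce^{-c\delta^2 L^2/4}$.
    The same estimates for differences show that $\Psi$ has Lipschitz constant at most $C(b\rho + e^{-c'L^2})$ on the ball.

    For large $b$, then, $\Psi$ is a contraction of the ball of radius $\rho = e^{-b/4}$.
    Its fixed point is holomorphic in $\eps$, and is a classical solution because the modes decay exponentially in $n$.

    If $\eps$ is real, then $\gamma$ is a diffeomorphism of $[0,L]$ and the fixed point is real.
    The problem~\eqref{eq:contourbvp} is then the problem~\eqref{eq:bvp} in the coordinate $t$.
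    By uniqueness, $\tilde{v}(t,y) = v(\gamma(t), y)$.
\end{proof}

\section{Singularities at unit flux}
\label{sec:unit}

Moving the wall by an imaginary period of $W$ has almost no effect on the side where $|\phi|$ is close to one.
On the other side, it changes the solution by a large amount.
The following lemma shows that no smooth solution on the real cylinder can do both.
It is a Cauchy--Kovalevskaya estimate in a decreasing scale of norms, as in~\cite{nirenberg}.
We combine it with Aronszajn's theorem~\cite{aronszajn}: on a connected open subset of the plane, an $H^2_{\mathrm{loc}}$ function with $|\Delta f| \le C|f|$ that vanishes on a non-empty open set vanishes identically.

Put $x_\pm = a_0 \pm (\ell + 1)$, and let $E(x) = W(\sqrt{\tau_0}(a_0 - x))$ be the real wall.
It satisfies $E'' = \tau_0(e^E - 1)$.

\begin{lemma}
    \label{lem:cauchy}
    Let $\eps \in \disc$, and let $v$ be a smooth complex solution of $\Delta v = \tau(\kappa e^v - 1)$ on the cylinder $x_- \le x \le x_+$.
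    Suppose that
    \[
        |v - E|_{\sigma - 1} + |v_x - E'|_{\sigma - 1} = o(1) \qquad \text{at } x = x_+.
    \]
    Then $v - E = o(1)$ uniformly on the cylinder.
\end{lemma}
\begin{proof}
    Let $\zeta = x_+ - x \in [0, 2\ell + 2]$.
    The difference $\omega = v - E$ satisfies
    \[
        \Delta \omega = F(\omega) := \tau(\kappa e^{E + \omega} - 1) - \tau_0(e^E - 1).
    \]
    Since $\tau - \tau_0 = O(L^{-1})$, Equation~\eqref{eq:kappa} gives $|F(0)|_\sigma = o(1)$.
    Moreover, $F$ is Lipschitz on the unit ball of $|\cdot|_{\sigma'}$, with a constant that is uniform in $\zeta$, $L$ and $0 \le \sigma' \le \sigma$.

    Consider the integral equation
    \[
        \tilde{\omega}_n(\zeta) = \cosh(nL\zeta)\, \omega_n(0) + \frac{\sinh(nL\zeta)}{nL}\, \partial_\zeta \omega_n(0) + \int_0^\zeta \frac{\sinh(nL(\zeta - \zeta'))}{nL} F(\tilde{\omega})_n(\zeta')\, \di \zeta',
    \]
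    where $\sinh(nL\zeta)/nL$ means $\zeta$ when $n = 0$.
    We have $\cosh(nL\zeta) \le e^{L|n|\zeta}$ and $\sinh(nL\zeta)/nL \le \zeta e^{L|n|\zeta}$.
    The $|\cdot|_{\sigma - 1 - \zeta}$ norm of the right side is therefore at most
    \[
        o(1) + \int_0^\zeta (\zeta - \zeta')\, |F(\tilde{\omega})(\zeta')|_{\sigma - 1 - \zeta'}\, \di \zeta',
    \]
    and the corresponding bound holds for differences.
    The interval has fixed length.
    By Gronwall's inequality, the Picard iterates starting from zero remain $o(1)$ in these norms and converge to a solution $\tilde{\omega}$.
    Since $\sigma - 1 - \zeta \ge 1$, this is a $C^2$ solution of $\Delta \tilde{\omega} = F(\tilde{\omega})$, and $\sup |\tilde{\omega}| = o(1)$.

    The functions $\omega$ and $\tilde{\omega}$ are bounded and have the same Cauchy data at $x_+$.
    Their difference, extended by zero across $x_+$, lies in $H^2_{\mathrm{loc}}$ and satisfies $|\Delta(\omega - \tilde{\omega})| \le C|\omega - \tilde{\omega}|$ for some $C$.
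    It vanishes by Aronszajn's theorem.
\end{proof}

\UnitFlux*
\begin{proof}
    We begin with the second statement.
    Since $b = \eps_0 \sqrt{\pi T}$, it is enough to show that no extension to $\disc$ exists when $b$ is large in terms of $\delta$.
    Suppose that one does.
    By Lemma~\ref{lem:local} and Equation~\eqref{eq:v}, it gives a holomorphic family of smooth solutions $v$ of $\Delta v = \tau(\kappa e^v - 1)$ on the real cylinder.
    Proposition~\ref{prop:contour} and the identity theorem show that
    \begin{equation}
        \label{eq:agree}
        v(x,y) = W\big(\sqrt{\tau}(a - x)\big) + \psi(x,y) \qquad \text{for } |x - a_0| \ge \ell \text{ and all } \eps \in \disc.
    \end{equation}

    Take
    \[
        \eps = \eps_0 + \frac{2\pi i}{L\sqrt{\tau_0}},
    \]
    which lies in $\disc$ because $2\pi < 4\sqrt{\pi}$.
    Then for $|x - a_0| \le \ell + 2$,
    \begin{equation}
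        \label{eq:shift}
        \sqrt{\tau}(a - x) = \sqrt{\tau_0}(a_0 - x) - 2\pi i + o(1).
    \end{equation}

    Near $x_+$ these points lie in $\Omega_-$, where $W$ has period $2\pi i$.
    The first term of Equation~\eqref{eq:agree} and its derivative therefore differ from $E$ and $E'$ by $o(1)$.
    For the second term, $|\psi|_\sigma = o(1)$ on $[x_+ - 1, x_+ + 1]$.
    On that interval $\partial = \partial_x$, so Equation~\eqref{eq:psi} and the bound $n^2 L^2 \le e^{L|n|}$ give $|\psi_{xx}|_{\sigma - 1} = o(1)$.
    By Taylor's formula, $|\psi_x(x_+, \cdot)|_{\sigma - 1} = o(1)$ as well.
    Lemma~\ref{lem:cauchy} now applies.
    Since $E$ is real, it yields
    \[
        \im v(x_-, y) = o(1).
    \]

    At $x_-$, however, the point in Equation~\eqref{eq:shift} lies in $\Omega_+$.
    Equation~\eqref{eq:agree} and Lemma~\ref{lem:wall} give
    \[
        \im v(x_-, y) = \im W\big( \sqrt{\tau_0}(\ell + 1) - 2\pi i \big) + o(1) \ge 2\pi \sqrt{\tau_0}(\ell + 1) - 1 + o(1).
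    \]
    The two conclusions are incompatible for large $b$, which proves the second statement.

    Now take $\delta = \frac12$, with its constant $M$.
    If $T \ge 4M^2$, the choice $\eps_0 = MT^{-1/2}$ shows that $R \le (M+4)T^{-1/2}$.
    If $T < 4M^2$, then $R \le 1 \le 2MT^{-1/2}$ by Lemma~\ref{lem:local}.
    The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

\end{document}
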